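\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\vk}{\varkappa}

\begin{document}

\begin{center}
\textbf{GENERIC GROWTH OF SOBOLEV NORMS AND WELL-POSEDNESS IN THE ENERGY SPACE FOR THE FULL HIGHER-ORDER BENJAMIN-ONO-SCHR\"ODINGER SYSTEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider, on the real line, the model of Kairzhan, Kennedy and Sulem for the interaction of internal and surface waves, with all of its coupling terms. We show that it is locally well-posed in $H^s\times H^s$ for $s\ge1$. When the coefficient $a$ of the third derivative is negative and the Schr\"odinger component has small mass, solutions are global and bounded in $H^1\times H^1$. Our main result is that this small data bound fails in every other case. If $a>0$, a generic solution is unbounded in the energy space. If $a<0$ and $s>1$, a generic small solution is global, bounded in the energy space and unbounded in $H^s\times H^s$. The growth is produced by a long chain of three-wave resonances, which we traverse with an arbitrarily small loss by gluing solutions of the integrable three-wave system.
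\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of solutions to the initial value problem (IVP) for the \textbf{full higher-order Benjamin-Ono-Schr\"odinger system}
\begin{equation}\label{sys}
\begin{cases}
\pt r-a\px^3r-b\mathcal H\px^2r=\px\mathcal N(r,q),\\
i\pt q-\alpha\px^2q=-\beta rq+ia_0\big(\px(rq)+r\px q\big)+a_1q|D|r,
\end{cases}
\end{equation}
where
\[
\mathcal N(r,q)=\tfrac c2r^2-d\big(r|D|r+\tfrac12|D|(r^2)\big)+\beta|q|^2+2a_0\operatorname{Im}(\bar q\px q)-a_1|D|(|q|^2).
\]
Here $x\in\R$, $r$ is real, $q$ is complex, $\mathcal H$ is the Hilbert transform and $|D|=\mathcal H\px$. We assume $a\ne0$ and $\alpha,\beta>0$. The constants $b,c,d,a_0,a_1$ are arbitrary real numbers. We write $U=(r,q)$ and $\HH^s=H^s(\R)\times H^s(\R)$.

Kairzhan, Kennedy and Sulem \cite{KKS} obtained \eqref{sys} for a two-layer fluid, with $r$ describing the interface and $q$ the envelope of the surface waves. The flow preserves
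\begin{gather*}
\mathcal M=\int|q|^2dx,\qquad \mathcal I=\int\Big(\tfrac12r^2+\operatorname{Im}(\bar q\px q)\Big)dx,\\
\mathcal E=\int\Big(\tfrac a2(\px r)^2-\alpha|\px q|^2-\tfrac b2r|D|r-\tfrac c6r^3+\tfrac d2r^2|D|r-\beta r|q|^2-2a_0r\operatorname{Im}(\bar q\px q)+a_1|q|^2|D|r\Big)dx,
\end{gather*}
so the energy space is $\HH^1$.

For $q=0$ one recovers the higher-order Benjamin-Ono equation. Its flow is not $C^2$ in any $H^s$ \cite{Pil}. It was solved in $H^2$ by Linares, Pilod and Ponce \cite{LPP} and in $H^1$ by Molinet and Pilod \cite{MP}. The truncated system $a_0=a_1=0$ was solved locally in weighted spaces in \cite{KKS}. Recently Santana \cite{San} proved its local well-posedness in $H^s\times H^{s'}$, $1\le s\le s'\le s+1$, and global existence for $a<0$ and small data in $\HH^1$. For related systems see \cite{CL,LMP,DF}. We know of no well-posedness result for \eqref{sys} with $(a_0,a_1)\neq(0,0)$.

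Two further questions are left by \cite{San}: what happens for $a>0$, and whether norms above the energy stay bounded. The second is an instance of Bourgain's problem \cite{Bou} on the growth of Sobolev norms. Arbitrarily large finite growth was found for the cubic NLS on $\mathbb T^2$ in \cite{CKSTT}, and recently for periodic water waves with vorticity in \cite{LMMT}. Unbounded orbits were obtained for modified periodic equations in \cite{Hani} and on product domains in \cite{HPTV}. On the line they are known for certain integrable equations \cite{Poc,GP,GL}.

We first extend the Cauchy theory in the energy space to the full system.

\begin{theorem}\label{wp}
For each $\mathcal R>0$ there is $T=T(\mathcal R)>0$ such that every $U_0\in\HH^\infty$ with $\|U_0\|_{\HH^1}<\mathcal R$ generates a unique solution of \eqref{sys} in $C([0,T]:\HH^\infty)$. For every $s\ge1$, the solution map has a unique continuous extension
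\[
\{U_0\in\HH^s:\|U_0\|_{\HH^1}<\mathcal R\}\longrightarrow C([0,T]:\HH^s).
\]
If $a<0$ and $\|q_0\|_{L^2}$ is small enough in terms of $\mathcal R$, the solution is global and bounded in $\HH^1$.
\end{theorem}

We denote by $[0,T^*)$ the maximal interval of existence. If $T^*<\infty$, the $\HH^1$ norm tends to infinity at $T^*$. Our main results are the following.

\begin{theorem}\label{growth}
Let $s\ge1$ and $\delta,K>0$. Let $\sigma>0$ if $a>0$, and let $\frac{s+1}2<\sigma\le s$ if $a<0$. There exist $T>0$ and a solution $(r,q)\in C([0,T]:\HH^\infty)$ of \eqref{sys} such that
\[
\|(r,q)(0)\|_{\HH^s}<\delta,\qquad \|q(T)\|_{H^\sigma}>K.
\]
If $a>0$, we can require in addition that $\|r(T)\|_{L^2}>K$.
\end{theorem}

\begin{theorem}\label{generic}
Let $s\ge1$. Let $\sigma=1$ if $a>0$, and let $\frac{s+1}2<\sigma\le s$ if $a<0$. The data whose solutions satisfy
\[
\sup_{0\le t<T^*}\|U(t)\|_{\HH^\sigma}=\infty
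\]
form a dense $G_\delta$ subset of $\HH^s$.
\end{theorem}

These theorems settle the boundedness of small solutions for all $a\ne0$ and $s\ge1$: \emph{all sufficiently small data in $\HH^s$ generate solutions bounded in $\HH^s$ if and only if $a<0$ and $s=1$.} Theorems \ref{growth} and \ref{generic} appear to be new also for $a_0=a_1=0$.

\begin{remark}
For $a<0$ and $s>1$, a generic small solution is global and unbounded in $\HH^s$. Theorem 1.2 of \cite{San} states that small solutions belong to $C_b(\R:\HH^s)$ for all $s\geq1$. The argument given there yields global existence and a uniform bound in $\HH^1$. Theorem \ref{generic} shows that the uniform bound in $\HH^s$ is false for every $s>1$.
\end{remark}

\begin{remark}
If $a<0$ and $d=0$, all solutions are global and bounded in $\HH^1$ (see Subsection \ref{ssglobal}). This includes the Schr\"odinger-KdV system without cubic term, for which Theorem \ref{generic} thus gives a residual set of global unbounded solutions in the whole of $\HH^s$, $s>1$. For $a>0$ we do not decide whether $T^*$ can be finite. We obtain no rate of growth.
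\end{remark}

Let us describe the mechanism. A Schr\"odinger wave of large frequency $p$ resonates with a long wave of frequency $k\sim\sqrt p$ and a Schr\"odinger wave of frequency $p+k$. It moves from $p$ to $p+k$ by emitting the long wave if $a>0$, and by absorbing it if $a<0$. Slowly modulated waves on a chain of such resonances obey a hyperbolic system, which we analyze in Section \ref{secres}. Each link of the chain is the three-wave system, integrated by Zakharov and Manakov \cite{ZM} and Kaup \cite{Kau}. We find a class of chirped pulses that one link converts completely into pulses of the same class. We then prove enough stability to glue any number of links.

The passage to \eqref{sys} is a modulation argument in the spirit of \cite{SW}. It makes the ratio between the final and initial norms large, and superposing distant copies gives Theorem \ref{growth}. The deduction of unbounded orbits from an instability near a dense set of data goes back to Hani \cite{Hani}.

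For Theorem \ref{wp} we use a frequency dependent form of Tao's gauge \cite{Tao}, as in \cite{HIKK,IT}, on both components. Smooth solutions are constructed with a variant of the modified energies of \cite{Kwon,San}.

Section 2 fixes notation and recalls linear estimates. Section 3 treats smooth solutions, Section 4 contains the estimates in the energy space, and Section 5 proves Theorem \ref{wp}. Section 6 studies the resonant system, and Section 7 proves Theorems \ref{growth} and \ref{generic}.

\section{Notations and preliminaries}

\subsection{Notations}
We abbreviate \eqref{sys} as $\pt U=\mathbf LU+\mathcal Q(U,U)$, with $\mathcal Q$ symmetric and bilinear over $\R$. The linear groups of the two components are $e^{it\omega_j(D)}$, where
\[
\omega_1(\xi)=b\xi|\xi|-a\xi^3,\qquad\omega_2(\xi)=\alpha\xi^2.
\]
We set $\mathcal L=i\omega_1(D)$. A solution is \emph{smooth} if it is continuous in time with values in $H^\infty$.

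The letters $N,K$ denote dyadic numbers $\geq1$ in Sections 2--5. We let $P_N$ be the Littlewood-Paley projectors, with $P_1$ covering $|\xi|\lesssim1$, and write $f_N=P_Nf$. For $N>1$, $P_N^\pm$ are the parts of $P_N$ with $\pm\xi>0$. An \emph{average} is an integral against a measure of total variation $O(1)$.

\subsection{Function spaces and linear estimates}
Let $0<T\le1$, and extend functions on $[0,T]$ by zero. We use the spaces $U^2_j=e^{it\omega_j(D)}U^2$ and $V^2_j=e^{it\omega_j(D)}V^2$ of \cite{HHK}. They satisfy
\begin{equation}\label{dual}
\|w\|_{U^2_j}\lesssim\|w(0)\|_{L^2}+\sup_{\|\phi\|_{V^2_j}\le1}\Big|\int_0^T\!\!\int(\pt-i\omega_j(D))w\,\bar\phi\,dx\,dt\Big|.
\end{equation}
A \emph{unit wave} of type $j$ and frequency $N$ is a function with spectrum in $\{\langle\xi\rangle\sim N\}$ and $U^2_j$ norm at most one. A \emph{test wave} is defined in the same way with $V_j^2$.

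\begin{lemma}\label{lin}
Let $w$ be a unit or test wave of type $j$ and frequency $N$.
\begin{enumerate}
\item[(i)] $\|w\|_{L^\infty_tL^2_x}\lesssim1$. Also $\|w\|_{L^4_tL^\infty_x}\lesssim N^{-1/4}$ if $j=1$, and $\|w\|_{L^4_tL^\infty_x}\lesssim1$ if $j=2$.
\item[(ii)] Let $w'$ be a unit wave. Suppose that the spectra of $w,w'$ lie in intervals on which their group velocities differ by at least $\nu\geq1$. Then $\|ww'\|_{L^2_{t,x}}\lesssim\nu^{-1/2}$, with an extra factor $\log(2\nu)$ if $w$ is a test wave.
\item[(iii)] For $L>0$ we have $w=w^{lo}+w^{hi}$ with $\|w^{hi}\|_{L^2_{t,x}}\lesssim L^{-1/2}$. Here $w^{lo}$ has Fourier support in $|\tau-\omega_j(\xi)|\le L$, and is an average of waves of the same kind supported on translates of $[0,T]$.
\end{enumerate}
\end{lemma}

For free solutions, (i) is the Strichartz estimate, and (ii) follows from Plancherel's identity and a change of variables. The lemma then follows from the modulation, transfer and interpolation properties of $U^p$ and $V^p$ in \cite[Section 2]{HHK}.

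\section{Energy estimates and existence of smooth solutions}

The solutions of Section 7 have amplitude $\eta$ and Sobolev norm $\eta^{1/2}$, and must be followed for times of order $\eta^{-1}$. We therefore need estimates governed by the amplitude. Put
\[
\|f\|_{\mathcal W}=\int\langle\xi\rangle^{20}|\hat f(\xi)|\,d\xi,\qquad\mu[U]=\|U\|_{\mathcal W}+\|\pt U\|_{\mathcal W}.
\]
For a solution, $\mu[U]$ is controlled by $\|U\|_{\HH^{25}}$.

\begin{prop}\label{energy}
Let $U$ be a smooth solution on $[0,T]$. Let $\tilde U\in C^1([0,T]:\HH^\infty)$ and $F=\pt\tilde U-\mathbf L\tilde U-\mathcal Q(\tilde U,\tilde U)$. Suppose that $\mu[U],\mu[\tilde U]\le\mu\le\mu_0$ on $[0,T]$. For every integer $m\ge3$ there is $C=C(m,\mu_0)$ such that
\begin{align}
\|U(t)\|_{\HH^m}&\le Ce^{C\mu t}\|U(0)\|_{\HH^m},\label{en1}\\
\|(U-\tilde U)(t)\|_{\HH^0}&\le Ce^{C\mu t}\big(\|(U-\tilde U)(0)\|_{\HH^0}+\|F\|_{L^1_t\HH^0}\big).\label{en2}
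\end{align}
\end{prop}

\begin{proof}
Let $V=(v,z)$ be $\px^mU$ or $U-\tilde U$, and let $\rho$ be $r$ or $\frac12(r+\tilde r)$, respectively. We write $O(j)$ for a real-linear operator $H^{\sigma+j}\to H^\sigma$ of norm at most $C\mu$, in the bounded range of $\sigma$ used below. Set $\mathcal D=\mathcal H\px^2$ and $\mathcal J=(\lambda^2-\px^2)^{-1/2}$, with $\lambda\geq1$ to be chosen. Taylor's formula for the symbols and Young's inequality give
\[
[\mathcal D,\rho]=2\rho_x|D|+O(0),\qquad[\mathcal H,\rho]=O(-2),\qquad[\mathcal J,\rho]=O(-2).
\]
By Leibniz's rule,
\[
\pt v=\mathcal Pv+\nu\rho_x|D|v+B_2z+f_1,\qquad\pt z=\mathcal Sz+B_1v+f_2,
\]
where
\[
\mathcal P=\mathcal L-d(\rho\mathcal D+\mathcal D\rho)+(c\rho-d|D|\rho)\px,\qquad\mathcal S=-i\alpha\px^2+a_0(\rho\px+\px\circ\rho).
\]
Here $\nu=-(2m+1)d$ or $\nu=-d$, and $B_j$, $\pt B_j$ are $O(j)$.

In the second case $\|f\|_{L^2}\le C\mu\|V\|_{L^2}+\|F\|_{L^2}$. In the first case $\|f\|_{L^2}\le C\mu\|U\|_{\HH^m}$. Indeed, the remaining products carry at most $m$ derivatives on each factor and at most $m+2$ in total, so on the Fourier side the factor of lower frequency can be put in $\mathcal W$. The operators $\mathcal P,\mathcal S$ are skew-symmetric modulo $O(0)$.

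Let $\mathcal G=-a^{-1}\px^3\mathcal J^6$. Then $I-\mathcal{PG}$ and $I-\mathcal{GP}$ have order $-1$. Define
\begin{gather*}
C_0=-\frac{\nu}{3a}\rho\mathcal J,\qquad C_1=-B_1\mathcal G,\qquad C_2=\mathcal G(B_2+B_2'),\\
B_2'=(I-\mathcal{PG})B_2+\mathcal GB_2\mathcal S+C_0B_2=O(1),
\end{gather*}
and put $\tilde v=v+C_0v+C_2z$, $\tilde z=z+C_1v$. The $C_j$ and their time derivatives are $O(-1)$. The $L^2$ operator norms of the $C_j$ are at most $C(m,\mu_0)/\lambda$, so for large $\lambda$ the norms of $(\tilde v,\tilde z)$ and $(v,z)$ are equivalent.

We have $[\mathcal P,C_0]=\nu\rho_x|D|+O(0)$. Hence, modulo terms $O(0)V$ and bounded operators applied to $f$,
\[
(\pt-\mathcal P)\tilde v=\big((I-\mathcal{PG})B_2'+\mathcal GB_2'\mathcal S\big)z,\qquad(\pt-\mathcal S)\tilde z=\big(B_1(I-\mathcal{GP})-\mathcal SC_1\big)v.
\]
Both right-hand sides are $O(0)V$. Gronwall's inequality gives \eqref{en2}. It also gives \eqref{en1}, the $L^2$ norm of $U$ being estimated by the case $\tilde U=0$.
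\end{proof}

\begin{prop}\label{smooth}
Every $U_0\in\HH^\infty$ generates a unique smooth solution, which can be continued as long as its $\HH^{25}$ norm is bounded.
\end{prop}

\begin{proof}
Add $-\varepsilon\px^4U$ to the right-hand side of the equation for $\pt U$. Since $\mathcal Q$ loses two derivatives, the new problem is solved by contraction. In the proof of \eqref{en1}, the additional terms $\varepsilon[\px^4,C_j]V$ have order at most three, and are absorbed by the dissipation after interpolation. Thus \eqref{en1} holds uniformly in $\varepsilon$. It yields an existence time depending only on $\|U_0\|_{\HH^{25}}$, and bounds in all $\HH^m$ on that interval. A weak limit as $\varepsilon\to0$ is a smooth solution. Uniqueness follows from \eqref{en2}.
\end{proof}

\begin{lemma}\label{superp}
Let $U_1,\dots,U_J$ be smooth solutions on $[0,T]$, and let $\tilde U=\sum_jU_j(t,x-jL)$. For large $L$, the solution $U$ with data $\tilde U(0)$ exists on $[0,T]$. Moreover, $U-\tilde U\to0$ in $C([0,T]:\HH^m)$ as $L\to\infty$, for every $m$.
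\end{lemma}

\begin{proof}
The residual $F$ consists of interactions between different translates, so it tends to zero in $C([0,T]:\HH^0)$. As long as $\|U-\tilde U\|_{\HH^{25}}\le1$, Proposition \ref{energy} applies with constants independent of $L$. Then $U-\tilde U$ is bounded in every $\HH^m$ and tends to zero in $\HH^0$. Interpolation and a continuity argument finish the proof.
\end{proof}

\section{A priori estimates in $H^s(\R)\times H^s(\R)$}

In this section $M$ is a bound for the solutions at the $\HH^1$ level, and $C_M$ denotes constants depending on $M$. The constants $C_0$, and those implicit in $\lesssim$, do not depend on $M$.

\subsection{Trilinear estimates}
We call a function $\Theta(t,x)$ \emph{slow at scale $\Lambda$} if
\[
\|\Theta\|_{L^\infty}\le C_0,\qquad\|\px\Theta\|_{L^\infty_tH^1_x}\le C_M,\qquad\|\pt\Theta\|_{L^\infty}\le C_M\Lambda^{3/2}.
\]
Products and translates of slow functions are slow. In the next lemma one wave is a test wave, the other two are unit waves, and the two largest frequencies are comparable.

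\begin{lemma}\label{tri}
(a) Let $w_1,w_2,w_3$ have type 1 and frequencies $N_1\lesssim N$, $N_2\sim N_3\sim N$. Let $\Theta$ be slow at scale $N$. Then
\begin{equation}\label{t1}
\Big|\iint\Theta w_1w_2w_3\Big|\le C_MT^{1/4}N^{-1}N_1^{-3/4},
\end{equation}
with an extra factor $\log(2N)$ if $w_1$ is the test wave.

(b) Let $w_0$ have type 1 and frequency $N$, and let $w_1,w_2$ have type 2 and frequencies $K_1,K_2$. Put $K=\max(K_1,K_2)$ and $\Lambda=N+K^{1/2}$, and let $\Theta$ be slow at scale $\Lambda$. Then $I=\iint\Theta w_0w_1\bar w_2$ satisfies
\begin{align}
|I|&\le C_MT^{1/4}\Lambda^{-1},\label{t2}\\
|I|&\le C_MT^{1/4}N^{-3/2}&&\text{if }K\ll N^2,\label{t3}\\
|I|&\le(C_0+C_MT^{1/2})N^{-2}&&\text{if }\min(K_1,K_2)\ll K\text{ and $w_0$ is the test wave}.\label{t4}
\end{align}
In \eqref{t2} there is an extra factor $\log(2\Lambda)$ if $w_0$ is the test wave.
\end{lemma}

\begin{proof}
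Bounded frequencies are handled by H\"older's and Bernstein's inequalities, so we assume that the largest one is large.

We begin with a general observation. Let $\varepsilon>0$ be a small constant. Suppose that the signed sum of the three dispersion relations has modulus $\gtrsim L$ whenever the signed sum of the frequencies has modulus at most $\varepsilon\mu$. Smoothly truncate $\Theta$, slow at scale $\Lambda$, to $|\xi|\le\varepsilon\mu$ and $|\tau|\le\varepsilon L$. By Bernstein's inequality the error in $L^\infty$ is at most $C_M(\mu^{-3/2}+\Lambda^{3/2}L^{-1})$. Next apply Lemma \ref{lin}(iii) at level $\varepsilon L$. The term with three low modulations vanishes. The integral is therefore bounded by
\begin{equation}\label{nonres}
C_M\big(\mu^{-3/2}+\Lambda^{3/2}L^{-1}\big)\Big\|\prod_jw_j\Big\|_{L^1}+C_0L^{-1/2}\max_{i\ne j}\|w_iw_j\|_{L^2},
\end{equation}
where in the last term a wave may be replaced by its part $w^{lo}$.

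(a) If $N_1\ll N$, pair $w_1$ with a unit wave of frequency $\sim N$. Lemma \ref{lin}(ii) gives $\|\prod w_j\|_{L^1}\lesssim T^{1/2}N^{-1}$, with the logarithm if $w_1$ is the test wave. This settles the case $N_1=1$. If $N_1\sim N$, Lemma \ref{lin}(i) gives $\|\prod w_j\|_{L^1}\lesssim T^{3/4}N^{-1/4}$.

When $\sum\xi_j=0$ we have $\sum\omega_1(\xi_j)=-3a\xi_1\xi_2\xi_3+O(N_1N)$. So for $N_1>1$ we can use \eqref{nonres} with $\mu=N_1$ and $L=N_1N^2$. Each pair of waves contains one of frequency $\sim N$, whence $\|w_iw_j\|_{L^2}\lesssim T^{1/4}N^{-1/4}$. This proves \eqref{t1}.

(b) For $\xi_2=\xi_0+\xi_1+O(\varepsilon N)$,
\begin{equation}\label{omega}
\omega_1(\xi_0)+\alpha\xi_1^2-\alpha\xi_2^2=-a\xi_0^3-2\alpha\xi_0\xi_1+O(\varepsilon NK+N^2).
\end{equation}
If $K\ll N^2$, this has size $N^3$, and \eqref{nonres} applies with $\mu=N$ and $L=N^3$. Lemma \ref{lin}(i) then gives \eqref{t3}. In the situation of \eqref{t4} we have $K\sim N$, and Lemma \ref{lin}(ii) bounds all three products $w_iw_j$ by $C_0N^{-1/2}$. This gives \eqref{t4}.

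For \eqref{t2} we may assume, after conjugation, that $w_1$ is a unit wave. If $K\ll N^2$ or $K\gg N^2$, the velocities of $w_0$ and $w_1$ differ by $\sim\Lambda^2$, and we use Lemma \ref{lin}(ii). If $K\sim N^2$, split $w_0$ and $w_1$ into finitely many pieces with spectra of small relative length. For each pair of pieces, either the velocities differ by $\gtrsim N^2$ and we conclude as before, or $2\alpha\xi_1=-3a\xi_0^2+O(\varepsilon N^2)$. In the second case \eqref{omega} equals $2a\xi_0^3+O(\varepsilon N^3)$, and the proof of \eqref{t3} applies.
\end{proof}

\subsection{Gauge transformation}
We estimate $V=(v,z)$ in two situations. Either $V=U$ is a smooth solution and $\rho=r$, or $V=U_1-U_2$ is a difference of smooth solutions and $\rho=\frac12(r_1+r_2)$. Assume that the solutions are bounded by $M$ in $L^\infty_t\HH^1$. Then
\[
\pt\rho=\mathcal L\rho+\px\bar{\mathcal N},\qquad\|\bar{\mathcal N}\|_{L^\infty_tL^2_x}\le C_M.
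\]

Let $N>N_0$, where $N_0=N_0(M)$ is large. We isolate the worst terms in the equations for the dyadic pieces:
\begin{equation}\label{para}
\begin{aligned}
u&=P_N^\pm v:&(\pt-\mathcal L)u&=\pm2id\,\rho_{\le\Lambda}\px^2u+f,&\Lambda&=N^{3/4},\\
u&=P_Nz:&(\pt+i\alpha\px^2)u&=2a_0\,\rho_{\le\Lambda}\px u+f,&\Lambda&=N^{1/2}.
\end{aligned}
\end{equation}
The interactions of $\rho_{N_1}$, $N_1\le\Lambda$, with the same component of $V$ that remain in $f$ are commutators and lower order terms. Their symbols have size $N_1N$ in the first line and $N_1$ in the second.

Put $\kappa=\pm\frac{2d}{3a}$ in the first line and $\kappa=\frac{a_0}\alpha$ in the second. Define a real function $\Phi$, and the gauge $E$, by
\[
\px\Phi=\kappa\rho_{\le\Lambda},\qquad\pt\Phi=\kappa P_{\le\Lambda}\big(a\px^2\rho+b|D|\rho+\bar{\mathcal N}\big),\qquad E=P_{\le N/100}\,e^{i\Phi}.
\]
We have $|\px^ke^{i\Phi}|\le C_{M,k}\Lambda^k$ and $|\px^k\pt e^{i\Phi}|\le C_{M,k}\Lambda^{k+3/2}$. Hence $E-e^{i\Phi}$, its time derivative and its first three space derivatives are $O(C_MN^{-100})$. For large $N_0$ it follows that $E$ and $1/E$ are slow at scale $\Lambda$; we extend them outside $[0,T]$ as constants in time. The function $Eu$ still has frequency $\sim N$, with the same sign as $u$ in the first line. For $N\le N_0$ we set $E=1$.

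We define
\[
\|v\|_{X_N}=\sum_\pm\|EP_N^\pm v\|_{U^2_1},\qquad\|z\|_{Y_N}=\|EP_Nz\|_{U^2_2},
\]
with no splitting of signs for $N=1$. Thus each dyadic piece is the product of its norm, a slow function and a unit wave.

By the choice of $\kappa$, the displayed terms of \eqref{para} cancel in the equation for $Eu$. Its source is $Ef$, plus errors $O(C_MN^{-90})\|u\|_{L^2}$, plus $E$ times constant multiples of the following terms. Here $\rho$ stands for $\rho_{\le\Lambda}$.
\begin{itemize}
\item[(G1)] The terms $\rho_{xx}u$, $\rho_xu$, $(|D|\rho)u$ and, in the first line only, $\rho_xu_x$ and $\rho u_x$. Their symbols are $O(N_1N)$ in the first line and $O(N_1^2)$ in the second.
\item[(G2)] Terms $gu$ with $\|g\|_{L^\infty_tL^2_x}\le C_M$, where $g$ is $P_{\le\Lambda}\bar{\mathcal N}$, $\rho\rho_x$, $\rho^2$ or $\rho^3$.
\item[(G3)] In the first line only, the term $\rho^2u_x$.
\end{itemize}

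\subsection{The main estimates}
Call a weight $\varpi(N)>0$ \emph{admissible} if $\varpi(N)/N$ is nondecreasing and $\varpi(2N)\le C\varpi(N)$. Put $\|f\|_\varpi^2=\sum\varpi(N)^2\|f_N\|_{L^2}^2$. Define the norms $X^\varpi$ and $Y^\varpi$ in the same way from $X_N$ and $Y_N$, and write $X^s,Y^s$ when $\varpi(N)=N^s$.

\begin{prop}\label{apriori}
For each $\mathcal R>0$ there is $T(\mathcal R)>0$ with the following property. Smooth solutions on $[0,T]$, $T\le T(\mathcal R)$, with data of $\HH^1$ norm at most $\mathcal R$ satisfy, for $0\le t\le T$ and admissible $\varpi$,
\begin{align}
\|U(t)\|_\varpi&\le C(\mathcal R,\varpi)\|U(0)\|_\varpi,\label{ap1}\\
\|(U_1-U_2)(t)\|_{H^{-1/2}\times L^2}&\le C(\mathcal R)\|(U_1-U_2)(0)\|_{H^{-1/2}\times L^2}.\label{ap2}
\end{align}
\end{prop}

\begin{proof}
Assume first that each solution is bounded by $M$ in $L^\infty_t\HH^1$ and in $X^1\times Y^1$, the latter norm being defined with its own gauge. We apply \eqref{dual} to $Eu$.

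By Lemma \ref{lin}(i), the terms (G2) are bounded in $L^1_tL^2_x$ by $C_MT^{1/2}\|Eu\|_{U^2}$. The same holds for (G3), because Lemma \ref{lin}(ii) gives $\|\rho_{N_1}u_x\|_{L^2_{t,x}}\le C_MN_1^{-1}\|Eu\|_{U^2}$. For $N\le N_0$, the terms that were not removed by the gauge involve only frequencies $\lesssim N_0$, and contribute a factor $C_MT$.

Decompose all the other terms dyadically. A smooth multiplier localized at frequency $N$ is an average of translations, times its size. If $k_N$ is the kernel of $P_N^\pm$ or $P_N$, the commutator of this projector with $\rho$, applied to $g$, equals
\[
-\int\!\!\int_0^1yk_N(y)\,\rho_x(x-\theta y)\,g(x-y)\,d\theta\,dy.
\]
So each term in \eqref{dual} is the size of its symbol times an average of integrals covered by Lemma \ref{tri}. We normalize the two inputs to have weighted norm one, and denote by $\mathcal K$ the resulting bound for the weighted norm of the output. That is,
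\[
\mathcal K=\frac{(\text{weight of the output})\times(\text{size of the symbol})\times(\text{bound in Lemma \ref{tri}})}{\text{product of the weights of the inputs}}.
\]

\emph{Step 1: $V=U$.} With the weights of $\HH^1$ we obtain the following table. Subscripts give frequencies up to constants, and a factor $C_MT^{1/4}$ is omitted in rows 1--8.
\[
\begin{array}{c|l|l|c|c|l}
&\text{interaction}&\text{range}&\text{symbol}&\text{estimate}&\mathcal K\\\hline
1&r_{N_1}r_N\to r_N&N_1\le N^{3/4}&N_1N&\eqref{t1}&N_1^{-3/4}\\
2&r_{N_1}r_N\to r_N&N^{3/4}<N_1\lesssim N&N^2&\eqref{t1}&NN_1^{-7/4}\le N^{-5/16}\\
3&r_Nr_N\to r_{N_1}&N_1\ll N&N_1N&\eqref{t1}&N^{-3/4}\log(2N)\\
4&r_Nq_K\to q_K&N\le K^{1/2}&N^2&\eqref{t2}&NK^{-1/2}\\
5&r_Nq_K\to q_K&K^{1/2}<N\lesssim K&K&\eqref{t2}&KN^{-2}\\
6&r_Nq_{K'}\to q_N&K'\ll N&N&\eqref{t2}&1/K'\\
7&r_Nq_N\to q_{K'}&K'\ll N&N&\eqref{t2}&1/N\\
8&q_K\bar q_K\to r_N&N\lesssim K&NK&\eqref{t2},\eqref{t3}&K^{-1/2}\log(2K)\\
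9&q_N\bar q_{K'}\to r_N&K'\ll N&N^2&\eqref{t4}&(C_0+C_MT^{1/2})/K'
\end{array}
\]
Rows 1 and 4 include (G1). In rows 2, 3, 7 and 8, $\mathcal K$ decays like a power of the largest frequency. In the other rows the output frequency is comparable to the higher input frequency, and $\mathcal K$ is summable over the lower one.

Since $\varpi(N)/N$ is nondecreasing, any additional weight can be moved to the input of higher frequency. Writing $|||U|||_\varpi=\|r\|_{X^\varpi}+\|q\|_{Y^\varpi}$, we get
\begin{align*}
\|q\|_{Y^\varpi}&\le C_0\|q(0)\|_\varpi+C_{M,\varpi}T^{1/4}|||U|||_\varpi,\\
\|r\|_{X^\varpi}&\le C_0\|r(0)\|_\varpi+C_\varpi\|q\|_{Y^1}\|q\|_{Y^\varpi}+C_{M,\varpi}T^{1/4}|||U|||_\varpi,
\end{align*}
where $C_\varpi$ does not depend on $M$.

Take $\varpi(N)=N$. Choose $M$ to be a large multiple of $\mathcal R+\mathcal R^2$, then $N_0(M)$, and then $T$ small. The first inequality bounds $q$, the second then bounds $r$, and together they improve the assumed bounds. For smooth solutions the norms are continuous in $T$, and are $O(\mathcal R)$ as $T\to0$. So the assumed bounds hold on an interval depending only on $\mathcal R$.

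For general $\varpi$, the two inequalities give \eqref{ap1} on intervals of a length depending on $M$ and $\varpi$. We iterate, using the $\HH^1$ bound already obtained.

\emph{Step 2: $V=U_1-U_2$.} Now $\pt V=\mathbf LV+\mathcal Q(U_1+U_2,V)$. We give $V$ the weights of $H^{-1/2}\times L^2$, and $U_1,U_2$ those of $\HH^1$. Rows 1, 2, 4 and 5 are unchanged when $V$ is the second input. Again omitting $C_MT^{1/4}$, the remaining cases are as follows.
\begin{itemize}
\item For $v_{N_1}r_N\to v_N$ and $v_Nr_N\to v_{N_1}$, with $N_1\lesssim N$, \eqref{t1} gives $\mathcal K\lesssim N^{-1/2}\log(2N)$.
\item For $r_Nz\to z$, with one of the two frequencies of $z$ much smaller than $N$, \eqref{t2} gives $\mathcal K\lesssim N^{-1}$.
\item Consider $v_Nq_{K'}\to z$ and $z\bar q_{K'}\to v_N$, and let $K$ be the largest frequency. Then $\mathcal K$ is $N^{1/2}K/K'$ times the bound for $I$. If $K'\sim K$, \eqref{t2} gives $\mathcal K\lesssim K^{-1/4}\log(2K)$. If $K'\ll K$, the frequencies of $v$ and $z$ are comparable, and \eqref{t3} gives $\mathcal K\lesssim1/K'$.
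\end{itemize}
Summing as before,
\[
\|V\|_{X^{-1/2}\times Y^0}\le C_0\|V(0)\|_{H^{-1/2}\times L^2}+C_MT^{1/4}\|V\|_{X^{-1/2}\times Y^0}.
\]
This gives \eqref{ap2} for small $T$.
\end{proof}

\section{Proof of Theorem \ref{wp}}

\subsection{Local well-posedness}
By Proposition \ref{smooth} and \eqref{ap1} with $\varpi(N)=N^{25}$, smooth solutions exist on $[0,T(\mathcal R)]$.

Let $U_0^n\in\HH^\infty$ converge to $U_0$ in $\HH^s$, with $\|U_0\|_{\HH^1}<\mathcal R$. As in \cite{KT}, compactness provides an admissible weight such that $\varpi(N)/N^s\to\infty$ and $\sup_n\|U_0^n\|_\varpi<\infty$. By \eqref{ap1}, the high frequency tails of the solutions $U^n$ are uniformly small in $C([0,T]:\HH^s)$. By \eqref{ap2}, $U^n$ is a Cauchy sequence in a weaker norm. Hence it converges in $C([0,T]:\HH^s)$.

The limit solves \eqref{sys}, conserves $\mathcal M,\mathcal I,\mathcal E$, and does not depend on the sequence. Continuity of the extended map follows by a diagonal argument.

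\subsection{Global well-posedness}\label{ssglobal}
Let $a<0$ and $Y=\|\px r\|_{L^2}^2+\|\px q\|_{L^2}^2$. The first two terms of $\mathcal E$ have the same sign. The Gagliardo-Nirenberg and Young inequalities, and the conservation of $\mathcal I$, give
\[
Y\le C_{\mathcal R}\big(1+\|r\|_{L^2}^{10/3}+d^4\|r\|_{L^2}^6\big),\qquad\|r\|_{L^2}^2\le2|\mathcal I|+2\mathcal M^{1/2}Y^{1/2}.
\]
For the new terms of $\mathcal E$ we used
\[
\int|r||q||\px q|\lesssim\|r\|_{L^2}^{1/2}\mathcal M^{1/2}Y^{3/4},\qquad\int|q|^2\big||D|r\big|\lesssim\mathcal M^{3/4}Y^{3/4}.
\]
Therefore $Y\le C_{\mathcal R}(1+d^4\mathcal M^{3/2}Y^{3/2})$. If $\mathcal M$ is small in terms of $\mathcal R$, or if $d=0$, a continuity argument bounds $Y$ uniformly in time. This completes the proof of Theorem \ref{wp}.

\section{The resonant system}\label{secres}

Let $\vk=\pm1$ and $\ell\ge1$. Let $v_0<\dots<v_\ell$, and for $0\le n<\ell$ let $w_n>v_{n+1}$ and $\gamma_n\in\R\setminus\{0\}$. We consider
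\begin{equation}\label{ladder}
\begin{aligned}
(\pt+v_n\px)S_n&=\gamma_{n-1}R_{n-1}S_{n-1}-\gamma_n\bar R_nS_{n+1},&&0\le n\le\ell,\\
(\pt+w_n\px)R_n&=\vk\gamma_nS_{n+1}\bar S_n,&&0\le n<\ell,
\end{aligned}
\end{equation}
where terms with indices out of range are omitted. Changing the signs of the $R_n$, we may assume $\gamma_n>0$. In this section $\|\cdot\|$ is the $L^2(\R)$ norm. The quantities
\begin{equation}\label{MR}
\sum_n\|S_n\|^2\qquad\text{and}\qquad\|R_n\|^2-\vk\sum_{j>n}\|S_j\|^2
\end{equation}
are conserved.

\begin{prop}\label{cascade}
For every $\varepsilon>0$ there is a smooth solution of \eqref{ladder} on an interval $[0,T_0]$ for which the following hold, each up to an error smaller than $\varepsilon$:
\begin{align*}
t=0:&\qquad\|S_0\|^2=1,\quad\|S_n\|^2=0\ \ (n>0),\quad\|R_n\|^2=\tfrac{1-\vk}2,\\
t=T_0:&\qquad\|S_\ell\|^2=1,\quad\|S_n\|^2=0\ \ (n<\ell),\quad\|R_n\|^2=\tfrac{1+\vk}2.
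\end{align*}
\end{prop}

\subsection{Wiener-Hopf equations}
We use a form of the dressing method \cite{ZS}. Since uniform estimates are needed, we include the proofs.

Call a square matrix function $W(\lambda)$ \emph{regular} if $W+W^*>0$ on $\R$, and $W-I$ is holomorphic and exponentially decaying in a strip around $\R$. Principal submatrices and Schur complements of regular matrices are regular.

Let $F$ be the convolution operator with symbol $W-I$. For a vector $y$ with entries in $[-\infty,\infty]$, let $\Pi=\Pi_y$ multiply the $j$-th component of a function of $s\in\R$ by $1_{\{s>y_j\}}$. The real part of $I+\Pi F\Pi$ is bounded below, uniformly in $y$. So we can define
\[
K_y=F-F\Pi(I+\Pi F\Pi)^{-1}\Pi F,\qquad u_{ij}(y)=(K_y)_{ij}(y_i,y_j),
\]
where $K_y(s,s')$ is the integral kernel. Note that $K_y+K_y\Pi F=F=K_y+F\Pi K_y$.

\begin{lemma}\label{WH}
\begin{enumerate}
\item[(a)] The functions $u_{ij}$ depend only on the differences of the $y_k$. For some $\delta>0$, they and all their derivatives are $O(e^{-\delta|y_i-y_j|})$. Moreover,
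\begin{equation}\label{darboux}
\partial_{y_k}u_{ij}=u_{ik}u_{kj}\qquad\text{for }k\notin\{i,j\}.
\end{equation}
If $\Gamma$ is diagonal with entries $\Gamma_j=\pm1$ and $\Gamma W$ is Hermitian, then $u_{ji}=\Gamma_i\Gamma_j\bar u_{ij}$.
\item[(b)] As $y_k\to+\infty$, the $u_{ij}$ with $i,j\ne k$ converge to the functions associated with $W$ with its $k$-th row and column deleted. As $y_k\to-\infty$, they converge to those associated with the Schur complement of $W_{kk}$.
\item[(c)] Let $Y=\operatorname{diag}(y)$. There are unique $M_\pm$, with $M_\pm-I$ in the Hardy spaces of the upper and lower half-planes, such that $M_+e^{i\lambda Y}We^{-i\lambda Y}=M_-$. We have $(u_{ij})=\lim_{\lambda\to i\infty}i\lambda(M_+-I)$. Both $M_+$ and $M_+^{-1}$ are bounded uniformly in $y$ and $\operatorname{Im}\lambda\ge0$. In the $2\times2$ case with $y=(x,0)$,
\begin{equation}\label{ZSeq}
\px M_+=\tfrac{i\lambda}2[\sigma_3,M_+]+\begin{pmatrix}0&-u_{12}\\u_{21}&0\end{pmatrix}M_+,\qquad\sigma_3=\operatorname{diag}(1,-1).
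\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $F$ and its derivatives decay exponentially. Conjugation by $e^\phi$, with $\phi$ bounded and $\delta$-Lipschitz, commutes with $\Pi$ and changes $F$ by $o(1)$ in norm as $\delta\to0$. So the conjugates of $(I+\Pi F\Pi)^{-1}$ are uniformly bounded. It follows that $K_y(s,s')$ and its derivatives in $s,s'$ are $O(e^{-\delta|s-s'|})$, uniformly in $y$. The resolvent identity
\begin{equation}\label{resolv}
K_y-K_{y'}=K_y(\Pi_{y'}-\Pi_y)K_{y'}
\end{equation}
gives $\partial_{y_k}K_{ij}(s,s')=K_{ik}(s,y_k)K_{kj}(y_k,s')$. This proves the bounds and \eqref{darboux}. Translation invariance and the symmetry are inherited from $F$.

(b) Convergence to the values at $y_k=\pm\infty$ follows from \eqref{resolv}. The case $y_k=+\infty$ is then clear. For $y_k=-\infty$, observe that $I-\Pi K_y\Pi$ is the inverse of $I+\Pi F\Pi$. Its block with indices different from $k$ is the inverse of the Schur complement of the $k$-th diagonal block. Since $\Pi$ is the identity on the $k$-th component, this complement is the Wiener-Hopf operator whose symbol is the Schur complement of $W_{kk}$.

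(c) Put $k_{ij}(s)=K_{ij}(y_i,y_j+s)$ and
\[
M_+=I-\int_0^\infty k(s)e^{i\lambda s}ds,\qquad M_-=I+\int_{-\infty}^0k(s)e^{i\lambda s}ds.
\]
The factorization is the Fourier transform of $K_y+K_y\Pi F=F$. Uniqueness follows from the invertibility of $I+\Pi F\Pi$. The formula for $u_{ij}$ and the bound on $M_+$ are immediate.

The function $\log\det W$ is in the Schwartz class, and $\det M_+\det W=\det M_-$. By Liouville's theorem, $\det M_+$ is the exponential of minus the positive Hardy projection of $\log\det W$. This bounds $M_+^{-1}$.

Finally, differentiate the second row of $k$ with respect to $y_1$ and the first row with respect to $y_2$, using \eqref{resolv}. An integration by parts in $s$ gives \eqref{ZSeq}.
\end{proof}

For a scalar symbol $W>0$, part (c) gives $u=\frac1{2\pi}\int\log W\,d\lambda$. Integrating $\partial_{y_2}u_{11}=u_{12}u_{21}$ and using (b), we obtain
\begin{equation}\label{trace}
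\|u_{12}\|^2=-\frac1{2\pi}\int\log(1-|h|^2)\,d\lambda\qquad\text{when }W=\begin{pmatrix}1&\bar h\\h&1\end{pmatrix}.
\end{equation}

We shall use the chirped pulses
\[
\varphi_{A,B}(x)=A\big(2\cosh\tfrac x2\big)^{-1-2iB},\qquad0<A<B,\qquad\|\varphi_{A,B}\|=A.
\]
Their scattering data are classical (see \cite{TV}). We set $D=(B^2+\vk A^2)^{1/2}$.

\begin{lemma}\label{pulse}
There is a function $f=f_{A,B}$ such that the matrix $\begin{pmatrix}1&f\\-\vk\bar f&1\end{pmatrix}$ is regular and has $u_{12}(x,0)=\varphi_{A,B}(x)$. In the strip $|\operatorname{Im}\lambda|\le\frac14$, $f$ is holomorphic and $|f|\sim e^{-\pi|\lambda|}$, with constants depending on $A,B$. On $\R$,
\begin{equation}\label{modf}
|f(\lambda)|^2=\frac{|\cosh2\pi D-\cosh2\pi B|}{\cosh2\pi\lambda+\cosh2\pi B}.
\end{equation}
\end{lemma}

\begin{proof}
Consider \eqref{ZSeq} with $u_{12}=\varphi_{A,B}$ and $u_{21}=-\vk\bar\varphi_{A,B}$. Let $m^\pm$ be its Jost solutions, which tend to $I$ at $\pm\infty$. Recall from \cite[Part I, Chapter I]{FT} that the columns $m_1^+,m_2^-$ extend to the upper half-plane, that $m_1^-,m_2^+$ extend to the lower one, and that these extensions differ from the columns of $I$ by Hardy functions. Also,
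\[
m^+=m^-\begin{pmatrix}\mathsf a&\vk\bar{\mathsf b}e^{i\lambda x}\\\mathsf be^{-i\lambda x}&\bar{\mathsf a}\end{pmatrix},\qquad|\mathsf a|^2-\vk|\mathsf b|^2=1.
\]
In the variable $\zeta=(1+e^x)^{-1}$, the equation for $m_{11}^+$ is hypergeometric, and
\[
m_{11}^+={}_2F_1\big(i(D-B),-i(D+B);\tfrac12-iB-i\lambda;\zeta\big).
\]
Its behavior at $\zeta=1$ gives
\[
\mathsf a=\frac{\Gamma(\frac12-iB-i\lambda)\Gamma(\frac12+iB-i\lambda)}{\Gamma(\frac12-iD-i\lambda)\Gamma(\frac12+iD-i\lambda)},\qquad
\mathsf b=\frac{\Gamma(\frac12-iB-i\lambda)\Gamma(\frac12-iB+i\lambda)}{A\,\Gamma(i(D-B))\Gamma(-i(D+B))}.
\]
Since $D$ is real, $\mathsf a$ has no zeros in $\operatorname{Im}\lambda\ge0$. Hence $M_+=(m_1^+,m_2^-)/\mathsf a$ and $M_-=(m_1^-,m_2^+)$ solve the factorization problem of Lemma \ref{WH}(c), with $f=\vk\bar{\mathsf b}$. The differential equation shows that $i\lambda(M_+)_{12}\to\varphi_{A,B}$. The properties of $f$ follow from Stirling's formula and the reflection formula. Note that $|f|<1$ on $\R$ if $\vk=-1$.
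\end{proof}

\subsection{One resonance}
Let $v<v'<w$ and $\gamma>0$, and consider the three-wave system
\begin{equation}\label{TW}
(\pt+v\px)S=-\gamma\bar RS',\qquad(\pt+v'\px)S'=\gamma RS,\qquad(\pt+w\px)R=\vk\gamma S'\bar S.
\end{equation}
By a \emph{family of pulses} we mean functions $\varphi_{A,B}(\nu x)$, depending on a large parameter $\theta$, with $\nu>0$ fixed, $A\sim\theta^3$ and $B\sim\theta^4$.

\begin{lemma}\label{step}
Let $1<\tau<2$, and let $S^-$ be a family of pulses. For large $\theta$ there is a global solution of \eqref{TW} with the following properties.
\begin{enumerate}
\item[(a)] Each component $Z$, of speed $c_Z$, has exponentially decaying profiles $Z^\pm$ such that
\[
Z(t,x)-Z^\pm(x-c_Zt)=O\big(e^{-\delta(|t|+|x|)}\big)\qquad\text{for }\pm t\ge0,
\]
together with all derivatives. The constants and $\delta>0$ may depend on $\theta$.
\item[(b)] The profile $S^-$ is the given one, $S^+=0$, and $S'^+$ is again a family of pulses.
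\item[(c)] As $\theta\to\infty$,
\[
\frac{\|S'^+\|^2}{\|S^-\|^2}\to\tau,\qquad\frac{\|S'^-\|^2}{\|S^-\|^2}\to\tau-1,\qquad\frac{\|R^-\|^2}{\|S^-\|^2}\to\frac{1-\vk}2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa>0$ put
\[
c_1=\kappa(w-v'),\qquad c_2=\kappa(w-v),\qquad c_3=\kappa(v'-v),\qquad\Upsilon=\frac{\sqrt{c_1c_2c_3}}{\kappa\gamma}.
\]
Let $y=(c_2(x-v't),\,c_1(x-vt),\,0)$, so that $y_1-y_2=c_3(x-wt)$. Let $W$ be a regular $3\times3$ matrix such that $\operatorname{diag}(1,1,-\vk)W$ is Hermitian. On functions of the differences of the $y_k$, the three transport operators in \eqref{TW} act as $-\frac{c_2c_3}\kappa\partial_{y_1}$, $\frac{c_1c_3}\kappa\partial_{y_2}$ and $-\frac{c_1c_2}\kappa\partial_{y_3}$. By \eqref{darboux},
\[
S=\Upsilon\sqrt{c_1}\,u_{23},\qquad S'=\Upsilon\sqrt{c_2}\,u_{13},\qquad R=\Upsilon\sqrt{c_3}\,u_{12}
\]
solve \eqref{TW}. The right-hand sides of \eqref{TW} decay exponentially in $(t,x)$, by Lemma \ref{WH}(a). Integration along characteristics gives (a).

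By Lemma \ref{WH}(b), the profiles $S^-$, $S'^+$, $R^-$ are determined by the principal submatrices of $W$ with indices $\{2,3\}$, $\{1,3\}$, $\{1,2\}$. The profiles $S^+$ and $S'^-$ are determined by the Schur complements of $W_{11}$ and $W_{22}$. The $L^2$ norm of each profile is $\Upsilon$ times that of the corresponding $u_{ij}$.

Choose $\kappa$ so that $c_1=\nu$, and write $S^-(x)=\Upsilon\sqrt{c_1}\,\varphi_{A,B}(c_1x)$. We still have $A\sim\theta^3$. Let $B_+>B_-$ be the larger and the smaller of $B$ and $D$, so that $A^2=B_+^2-B_-^2$. Let $(A',B')$ be the parameters obtained by replacing $B_+$ with $B_++1$ and keeping $B_-$. Then $A'^2=A^2+O(\theta^4)$ and $B'=B+O(1)$. We take
\[
f=f_{A,B},\qquad g(\lambda)=f_{A',B'}(\lambda/\tau),\qquad h=f/g,\qquad
W=\begin{pmatrix}1&\bar h&g\\h&1&f\\-\vk\bar g&-\vk\bar f&1\end{pmatrix}.
\]
Since $\tau>1$, the function $h$ is holomorphic and exponentially decaying in a strip. The Schur complement of $W_{11}$ is $\operatorname{diag}(1-|h|^2,\,1+\vk|g|^2)$.

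To estimate $h$, put
\[
\chi=\frac{\cosh2\pi B_+-\cosh2\pi B_-}{\cosh2\pi\lambda+\cosh2\pi B_-},\qquad
\chi'=\frac{\cosh2\pi(B_++1)-\cosh2\pi B_-}{\cosh(2\pi\lambda/\tau)+\cosh2\pi B_-}.
\]
Then
\[
0<\frac\chi{\chi'}\le\frac12\,\frac{\cosh(2\pi\lambda/\tau)+\cosh2\pi B_-}{\cosh2\pi\lambda+\cosh2\pi B_-}\le\frac12,\qquad\int\frac\chi{\chi'}\,d\lambda\le C_\tau(1+B_-).
\]
By \eqref{modf}, we have $|f|^2=\chi$, $|g|^2=\chi'$ if $\vk=1$, and $|f|^2=\chi/(1+\chi)$, $|g|^2=\chi'/(1+\chi')$ if $\vk=-1$. Consequently
\begin{equation}\label{hh}
1-|h|^2=\begin{cases}1-\chi/\chi'&\text{if }\vk=1,\\(1-\chi/\chi')(1-|f|^2)&\text{if }\vk=-1.\end{cases}
\end{equation}
In particular $|h|<1$. If $\vk=1$, the Hermitian part of $W$ is block diagonal and positive. If $\vk=-1$, $W$ is Hermitian with a positive Schur complement. Thus $W$ is regular.

Since the Schur complement of $W_{11}$ is diagonal, $S^+=0$. By Lemma \ref{pulse} and scaling, $S^-$ is the prescribed profile and
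\[
S'^+(x)=\Upsilon\sqrt{c_2}\,\tau\varphi_{A',B'}(\tau c_2x).
\]
This proves (b) and the first limit in (c). The second limit follows from the conservation of $\|S\|^2+\|S'\|^2$. Finally, \eqref{trace} and \eqref{hh} give $\Upsilon^{-2}\|R^-\|^2=\frac{1-\vk}2A^2+O_\tau(\theta^4)$, while $A^2\sim\theta^6$.
\end{proof}

\subsection{Proof of Proposition \ref{cascade}}
Start with the family $\varphi_{\theta^3,\theta^4}$. Apply Lemma \ref{step} successively to the triples $(S_n,S_{n+1},R_n)$, each time using the outgoing pulse as the next incoming one. We obtain solutions $Z^0,\dots,Z^{\ell-1}$ of the $\ell$ three-wave systems. We fix $\tau$ close to one and then $\theta$ large, in terms of $\varepsilon$ and $\ell$. From now on constants may depend on these choices.

Each asymptotic wave $Z^\pm(x-c_Zt)$ of these solutions is a solution of \eqref{ladder} with a single nonzero component.

\begin{lemma}\label{neutral}
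For each of these waves and every $\epsilon>0$, the propagator of the linearization of \eqref{ladder} at the wave has $L^2$ norm at most $C_\epsilon e^{\epsilon t}$ for $t\ge0$.
\end{lemma}

\begin{proof}
At a wave $R_n$, the linearized system conserves the $L^2$ norm. At a wave $S_n=\varphi(x-v_nt)$, it splits into free transport equations and two systems, for $(S_{n+1},R_n)$ and for $(\bar S_{n-1},R_{n-1})$.

In the first system both speeds exceed $v_n$. So the $L^2$ norm with weight $\exp(-C\int_{-\infty}^{x-v_nt}|\varphi|)$ is nonincreasing for large $C$. The second system conserves the $L^2$ norm if $\vk=1$.

It remains to treat the second system when $\vk=-1$. If $\varphi\ne0$, then $\varphi$ is one of the profiles $S'^\pm$ of $Z^{n-1}$. We use the notation of the proof of Lemma \ref{step} for that solution. In the variables $t'=c_2t/\kappa$, $X=c_2(x-v't)$ and $\psi=(\sqrt{c_1}R_{n-1},\sqrt{c_3}\bar S_{n-1})$, the system is
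\[
\begin{pmatrix}-c_1^{-1}&0\\0&c_3^{-1}\end{pmatrix}\partial_{t'}\psi=\partial_X\psi-\begin{pmatrix}0&-u_{13}^\pm\\u_{31}^\pm&0\end{pmatrix}\psi.
\]
Here $u_{13}^\pm,u_{31}^\pm$ are associated with a regular $2\times2$ matrix. By \eqref{ZSeq}, the eigenvalue equation with parameter $\mu$, $\operatorname{Re}\mu>0$, has the fundamental matrix
\[
M_+(X,\lambda)\operatorname{diag}\big(e^{-\mu X/c_1},e^{\mu X/c_3}\big),\qquad\lambda=i\mu(c_1^{-1}+c_3^{-1}).
\]
Since $M_+$ and $M_+^{-1}$ are bounded, the Green function is $O(e^{-\operatorname{Re}\mu|X-X'|/C})$. The resolvent therefore has norm at most $C/\operatorname{Re}\mu$. We conclude by the Gearhart-Pr\"uss theorem \cite{Pru}: a strongly continuous semigroup on a Hilbert space is $O(e^{\epsilon t})$ if the resolvent of its generator exists and is bounded on $\operatorname{Re}\mu\ge\epsilon$.
\end{proof}

\emph{An approximate solution.} For large $T$, define points $p^n=(nT,x_n)$ by $x_0=0$ and $x_n=x_{n-1}+v_nT$. Translate $Z^n$ so that it is centered at $p^n$. For $1\le n<\ell$, the outgoing wave $S_n$ of $Z^{n-1}$ then equals the incoming wave $S_n$ of $Z^n$. Call this wave $G_n$, and put
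\[
\tilde Z=\sum_{n=0}^{\ell-1}Z^n-\sum_{n=1}^{\ell-1}G_n.
\]

Compare the components $S_n,S_{n+1},R_n$ of $\tilde Z$ with those of $Z^n$. The components $R_n$ agree. The difference in $S_n$ is exponentially localized near the backward half-line of speed $v_n$ from $p^{n-1}$. The difference in $S_{n+1}$ is exponentially localized near the forward half-line of speed $v_{n+1}$ from $p^{n+1}$. These half-lines lie on two of the three transversal lines through $p^n$ that carry $Z^n$, at distance at least $T$ from $p^n$. Hence $\tilde Z$ solves \eqref{ladder} with a residual that is $O(e^{-\delta T})$ in $L^\infty_tH^1_x$, for some $\delta>0$ independent of $T$.

\emph{Linear stability.} We claim that for every $\epsilon>0$ and all large $T$, the propagator of the linearization at $\tilde Z$ from time $t'$ to time $t\geq t'$ has $L^2$ norm at most $C_\epsilon e^{2\epsilon(t-t')}$, with $C_\epsilon$ independent of $T$.

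The $2\ell+1$ components of $\tilde Z$ are uniformly bounded, and each is localized near one line. These lines are distinct. Indeed, the $v_n$ are distinct, and the line of $S_n$ contains no vertex other than $p^{n-1}$ and $p^n$. The line of $R_n$ passes through $p^n$, and its speed $w_n$ exceeds $v_n$, $v_{n+1}$ and the speed of every chord $p^jp^n$ with $j<n$. The configuration of lines scales with $T$, so parallel ones are at distance $\gtrsim T$.

By Lemma \ref{neutral} we can fix $t_*$ so large that all the single-wave propagators over time $t_*$ have norm at most $e^{2\epsilon t_*}/(4\ell+2)$. Divide time into intervals of length $t_*$. Call an interval good if it is at distance at least $d_*$ from every time at which two lines cross. The number of other intervals is bounded independently of $T$.

On a good interval, $\tilde Z$ is, up to $o(1)$ in $L^\infty$ as $d_*,T\to\infty$, a sum of at most $2\ell+1$ asymptotic waves whose mutual distances tend to infinity. Cut the data at the midpoints between these waves. By finite speed of propagation, each piece evolves up to an error $o(1)$ under one single-wave propagator. So for large $d_*$ and $T$, the propagator over a good interval has norm at most $e^{2\epsilon t_*}$. On the other intervals we use Gronwall's inequality. This proves the claim. Differentiating in $x$, we get the same bound in $H^1$ with $3\epsilon$ in place of $2\epsilon$.

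\emph{Conclusion.} Choose $\epsilon$ with $3\epsilon(\ell+1)<\delta/4$. Let $Z$ solve \eqref{ladder} with $Z(-T)=\tilde Z(-T)$. Since $H^1$ is an algebra, Duhamel's formula and a continuity argument show that, for large $T$, $Z$ exists on $[-T,\ell T]$ and
\[
\|Z-\tilde Z\|_{H^1}\le e^{-\delta T/2}.
\]
The system is semilinear and $Z$ is bounded, so $Z$ is smooth.

As $T\to\infty$, the norms of the components at times $-T$ and $\ell T$ converge to those of the asymptotic profiles. Normalize $\|S_0(-T)\|=1$ by the scaling $Z\mapsto\lambda Z(\lambda t,\lambda x)$, and translate time. Lemma \ref{step}(b),(c) gives all the assertions except the final values of $\|R_n\|^2$. These follow from \eqref{MR}.\qed

\section{Growth of Sobolev norms}

\subsection{A chain of resonances}
Let $\vk=\operatorname{sgn}a$. Two Schr\"odinger waves with frequencies $-\vk p$ and $-\vk(p+k)$, $k\ne0$, resonate with a long wave of frequency $-\vk k$ exactly when $\omega_1(-\vk k)=\alpha((p+k)^2-p^2)$. This means
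\begin{equation}\label{res}
|a|k^2-\vk b|k|=\alpha(2p+k).
\end{equation}
For $p>0$ this equation has exactly one positive and one negative root.

Fix a large $p_0$. Let $k_n$ be the positive root for $p=p_n$, and put $p_{n+1}=p_n+k_n$. Then $p_n$ and $k_n$ increase to infinity, and $k_n\approx(2\alpha p_n/|a|)^{1/2}$. Define
\[
v_n=2\alpha p_n,\qquad w_n=3|a|k_n^2-2\vk bk_n,\qquad\gamma_n=\sqrt{k_n}\,\big(\beta-\vk a_0(p_n+p_{n+1})-a_1k_n\big).
\]
The group velocities of the waves are $\vk v_n$ and $\vk w_n$. If $p_0$ is large, then $w_n>v_{n+1}$, $\gamma_n\ne0$ and $k_n>|b/a|$ for all $n$.

Given a smooth solution of \eqref{ladder} on $[0,T_0]$ with these coefficients, put $\phi_n=-\vk p_nx+\alpha p_n^2t$ and define $U^\eta=(r^\eta,q^\eta)$ by
\[
q^\eta=\eta\sum_{n=0}^\ell S_n(\eta t,\vk\eta x)e^{i\phi_n},\qquad
r^\eta=2\eta\operatorname{Re}\sum_{n=0}^{\ell-1}(-i)\sqrt{k_n}\,R_n(\eta t,\vk\eta x)e^{i(\phi_{n+1}-\phi_n)}.
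\]

\begin{prop}\label{wkb}
For small $\eta>0$ there is a smooth solution $U$ of \eqref{sys} on $[0,T_0/\eta]$ such that $\|U-U^\eta\|_{\HH^m}=O(\eta^{5/4})$ for every $m$, uniformly in time.
\end{prop}

\begin{proof}
A packet $\eta^jA(\eta x)e^{i\xi x}$ with $A\in H^\infty$ is $O(\eta^{j-1/2})$ in every $H^m$, and $O(\eta^j)$ in every weighted Wiener norm. The symbols of $\mathcal Q$ and the derivatives $\omega_j'$ are locally Lipschitz, with polynomial bounds. So, up to errors $O(\eta^{5/2})$ in every $\HH^m$, we may freeze the symbols of $\mathcal Q$ at the carrier frequencies and expand the $\omega_j$ to first order.

Let $g(\zeta,\zeta')=\beta+a_0(\zeta+\zeta')-a_1|\zeta'-\zeta|$. The interaction of $r$ with $q$ at frequency $\zeta$, producing $q$ at frequency $\zeta'$, has symbol $ig(\zeta,\zeta')$. The interaction of $q$ at frequency $\zeta'$ with the conjugate of $q$ at frequency $\zeta$, producing $r$, has symbol $i(\zeta'-\zeta)g(\zeta,\zeta')$. It follows that \eqref{ladder} is precisely the condition for the terms of order $\eta^2$ within the triples $(S_n,S_{n+1},R_n)$ to cancel.

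The terms containing $|S_n|^2$ or $|R_n|^2$ carry the outer derivative $\px$, so they are $O(\eta^{5/2})$. All other quadratic terms are nonresonant. For those involving $q$, this follows from the uniqueness of the positive root of \eqref{res}, and from the fact that $-k_j$ is a root for $p$ only if $p=p_{j+1}$. For those involving only $r$, it follows from
\[
\omega_1(k+k')-\omega_1(k)-\omega_1(k')=kk'\big(2b-3a(k+k')\big)\ne0\qquad\text{for }k,k'>0,\ k+k'>|b/a|.
\]
A nonresonant source $\eta^2Ae^{i(\xi x+\tau t)}$ in the $j$-th equation is removed by the corrector
\[
\frac{\eta^2Ae^{i(\xi x+\tau t)}}{i(\tau-\omega_j(\xi))}.
\]
Adding these finitely many correctors to $U^\eta$, we obtain $\tilde U$ with $\mu[\tilde U]=O(\eta)$. In every $\HH^m$ we have $\tilde U-U^\eta=O(\eta^{3/2})$, and the residual of $\tilde U$ is $O(\eta^{5/2})$.

Let $U$ be the solution with data $\tilde U(0)$. As long as $\|U-\tilde U\|_{\HH^{25}}\le\eta$, the equation gives $\mu[U]=O(\eta)$. For $t\le T_0/\eta$, Proposition \ref{energy} then yields
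\[
\|U\|_{\HH^m}\le C_m\eta^{1/2},\qquad\|U-\tilde U\|_{\HH^0}\le C\eta^{3/2}.
\]
By interpolation, $U-\tilde U=O(\eta^{5/4})$ in every $\HH^m$. This closes the continuity argument.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}
Take the solution of Proposition \ref{cascade}, with $\varepsilon$ small in terms of $\ell$ and $s$, and let $U$ be given by Proposition \ref{wkb}. For $\sigma\ge0$ and $0\le t\le T_0$, as $\eta\to0$,
\[
\eta^{-1}\|q(t/\eta)\|_{H^\sigma}^2\to\sum_n\langle p_n\rangle^{2\sigma}\|S_n(t)\|_{L^2}^2,\qquad
\eta^{-1}\|r(t/\eta)\|_{H^\sigma}^2\to2\sum_nk_n\langle k_n\rangle^{2\sigma}\|R_n(t)\|_{L^2}^2.
\]
Recall that $\sum_{n<\ell}k_n=p_\ell-p_0$ and $k_n\lesssim p_\ell^{1/2}$. Put $T=T_0/\eta$. For small $\eta$, with implicit constants independent of $\ell$, we obtain
\begin{align*}
a>0:&\qquad\|U(0)\|_{\HH^s}^2\lesssim\eta,\qquad\|q(T)\|_{H^\sigma}^2\gtrsim\eta p_\ell^{2\sigma},\qquad\|r(T)\|_{L^2}^2\gtrsim\eta(p_\ell-p_0),\\
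a<0:&\qquad\|U(0)\|_{\HH^s}^2\lesssim\eta p_\ell^{s+1},\qquad\|q(T)\|_{H^\sigma}^2\gtrsim\eta p_\ell^{2\sigma}.
\end{align*}
Under the hypotheses on $\sigma$, we can fix $\ell$ so large that the final norms in question exceed $4K\delta^{-1}\|U(0)\|_{\HH^s}$. We then take $\eta$ so small that $\|U(0)\|_{\HH^s}<\delta/4$, and choose an integer $J$ with
\[
\delta/3<J^{1/2}\|U(0)\|_{\HH^s}<2\delta/3.
\]
Apply Lemma \ref{superp} to $J$ copies of $U$. As $L\to\infty$, every Sobolev norm of the resulting solution, at times $0$ and $T$, converges to $J^{1/2}$ times that of $U$. For large $L$ this solution has the required properties.\qed

\subsection{Proof of Theorem \ref{generic}}
For $K\in\mathbb N$, let $\mathcal O_K\subset\HH^s$ be the set of data for which $\|U(t)\|_{\HH^\sigma}>K$ at some time $t\in[0,T^*)$. It is open by Theorem \ref{wp}, since $\sigma\le s$.

To see that it is dense, let $U_0\in\HH^\infty\setminus\mathcal O_K$ and $\delta>0$. Since $\sigma\ge1$, Theorem \ref{wp} shows that the solution $U$ with data $U_0$ is global and smooth. By Theorem \ref{growth} there is a smooth solution $U'$ on some $[0,T]$ with $\|U'(0)\|_{\HH^s}<\delta$ and $\|U'(T)\|_{\HH^\sigma}>K$. By Lemma \ref{superp} and translation invariance, the solution with data $U_0+U'(0,\cdot-L)$ exists on $[0,T]$ for large $L$. The square of its $\HH^\sigma$ norm at time $T$ tends to
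\[
\|U(T)\|_{\HH^\sigma}^2+\|U'(T)\|_{\HH^\sigma}^2>K^2.
\]
So $\mathcal O_K$ contains a point within distance $\delta$ of $U_0$. As $\HH^\infty$ is dense in $\HH^s$, the set $\mathcal O_K$ is dense. By Baire's theorem, $\bigcap_K\mathcal O_K$ is a dense $G_\delta$ set.\qed

\end{document}
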